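# Hyperbolic Predators with a Vanishing Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the predator–prey model of Colombo and Rossi, a first order balance law coupled with a parabolic equation, as the predators' horizon shrinks to zero. The limit is the prey-taxis, or chemotaxis–consumption, system with no diffusion of the predators. In space dimension $n\le 3$ we prove that its solutions stay smooth for all times, for arbitrarily large data and parameters. For $n=3$ the problem is supercritical. Wherever prey are present, the predator density obeys a bound that does not depend on its initial datum. As a consequence, the nonlocal solutions converge to the local ones on every bounded time interval, at a quadratic rate in the horizon.

*Mathematics Subject Classification:* 35M30, 35B65, 35L65, 92D25, 92C17

## 1 Introduction

Let $u=u(t,x)$ and $w=w(t,x)$ be the densities of a predator and of its prey, with $t\in\mathbb R^+$ and $x\in\mathbb R^n$. Colombo and Rossi [7] describe their interaction by

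$$
\begin{cases}\partial_t u+\nabla\cdot\big(u\,v(w)\big)=(\alpha w-\beta)\,u\\ \partial_t w-\mu\,\Delta w=(\gamma-\delta u)\,w .\end{cases}\tag{1.1}
$$

The sources are of Lotka–Volterra type and only the prey diffuse. The predators are transported by the velocity $v(w)$, for which we take

$$
v_\ell(w)=\kappa\,\nabla(w*\eta_\ell),\qquad \eta_\ell(x)=\ell^{-n}\eta(x/\ell).\tag{1.2}
$$

Thus predators climb the gradient of the prey density averaged over a distance $\ell$, their *horizon*. This is the main example in [7], without the factor that normalizes the speed.

The well posedness theory in [7], and its extensions such as [8], rest on $\ell>0$: the convolution bounds $\nabla\cdot v$ by the size of $w$. These estimates degenerate as $\ell\to0$. Moreover, the numerical integrations in [7] show predators gathering in peaks whose spacing shrinks with $\ell$. It is then natural to ask whether the predators collapse in the limit system

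$$
\begin{cases}\partial_t u+\kappa\,\nabla\cdot(u\,\nabla w)=(\alpha w-\beta)\,u\\ \partial_t w-\mu\,\Delta w=(\gamma-\delta u)\,w .\end{cases}\tag{1.3}
$$

We prove that for $n\le3$ they do not. Smooth solutions to (1.3) are global, with no smallness, symmetry or additional damping, and they are the limits of the solutions to (1.1)–(1.2).

The passage from nonlocal to local conservation laws was explored numerically in [2] and can fail [6]. Positive results mostly concern one space dimension, see [5] for scalar traffic models and [1] for a system.

If a term $\Delta u$ is added to its first equation, (1.3) becomes the prey-taxis model going back to Kareiva and Odell [12]. For $\alpha=\beta=\gamma=0$ it becomes the chemotaxis–consumption system surveyed in [14]. For these parabolic systems, global regularity is known for a small signal [18] and in the plane [11, 20], while [19] gives weak solutions for $n=3$. Large data regularity of the chemotaxis–consumption system for $n\geq3$ was recently obtained by Shi, Wang and Yang [16, 17], with arguments that use the diffusion of $u$ throughout.

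Without that diffusion much less is known. Jeong and Kang [10] prove local well posedness for consumption systems in which some diffusivities vanish. They construct singularities in the fully inviscid case and raise the question of singularities in partially viscous ones. To our knowledge, no large data regularity result for (1.3) was available. The principal part of (1.3) is invariant under $(u,w)\mapsto\big(R^2u(R^2t,Rx),\,w(R^2t,Rx)\big)$, so that mass and entropy are supercritical for $n=3$.

As in [16, 17], we combine the flatness of the rescaled signal with an $\varepsilon$-regularity criterion, in the tradition of [4]. The criterion in [17] requires a norm of $u$ to be small. Ours assumes nothing on the size of $u$. Its new ingredient is a balance of weighted volume: predators that dig a hole in the prey must expand, and in expanding they eat much more. We also use the entropy of [9, 20], an iteration on level sets of De Giorgi type, and a change of unknown analogous to that of Kazhikhov and Shelukhin [13] for viscous gases.

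Section 2 states the main theorem and the propositions on which it rests. Section 3 discusses the mechanism and the limits of the result. The proofs are in Section 4.

## 2 Analytical Results

Let $\mathcal X^+$ be the set of pairs of nonnegative $C^\infty$ functions on $\mathbb R^n$ that are bounded together with all their derivatives. No decay is required, so periodic data are included. We write $\|\cdot\|_k$ for the norm in the Hölder space $C^{k,1/2}(\mathbb R^n)$. We also set $v_0(w)=\kappa\nabla w$, so that (1.3) is the case $\ell=0$ of (1.1)–(1.2).

**Definition 2.1.** A *smooth solution* on a time interval $I$ is a pair of nonnegative $C^\infty$ functions that solves the system on $I\times\mathbb R^n$ and is bounded, with all its derivatives, on $I'\times\mathbb R^n$ for every compact $I'\subseteq I$.

On the kernel we require:

**(η)** $\eta\in C^2_c(\mathbb R^n;\mathbb R^+)$ is even and $\int\eta\,dx=1$.

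**Theorem 2.2.** *Let $n\in\{1,2,3\}$, $\alpha,\beta,\gamma\ge0$ and $\delta,\kappa,\mu>0$. Let $(u_o,w_o)\in\mathcal X^+$ and $T>0$, and set $M=e^{\gamma T}\|w_o\|_{L^\infty}$. Then:*

1. ***Global regularity:*** *system (1.3) has a unique smooth solution $(u,w)$ on $\mathbb R^+$ with initial datum $(u_o,w_o)$.*

2. ***Growth estimates:*** *for $t\in[0,T]$ we have $0\le w\le M$ and*
$$\|u(t)\|_{L^\infty}\le C\,\big(1+\|u_o\|_{L^\infty}+\|\nabla w_o\|_{L^\infty}^2\big),$$
*where $C$ depends only on $M$ and on the parameters. In particular, if $\gamma=0$ the solution is bounded uniformly in time.*

3. ***Universal bound:*** *for every $c_o>0$ there is a $C$, depending only on $c_o$, $M$ and the parameters, such that for $t\in\,]0,T]$*
$$w(t,x)\ge c_o\quad\Longrightarrow\quad u(t,x)\le C\,(1+1/t).$$

4. ***Vanishing horizon:*** *let **(η)** hold. For $\ell>0$, system (1.1)–(1.2) has a unique smooth solution $(u_\ell,w_\ell)$ on $\mathbb R^+$ with the same datum. There is a $C$ independent of $\ell$ such that, for all small $\ell$,*
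$$\sup_{t\in[0,T]}\big(\|u_\ell(t)-u(t)\|_0+\|w_\ell(t)-w(t)\|_2\big)\le C\,\ell^2 .$$

The first step is a standard local theory.

**Proposition 2.3.** *Let **(η)** hold and $\ell\ge0$. Every datum in $\mathcal X^+$ generates a unique maximal smooth solution to (1.1)–(1.2), defined on an interval $[0,T_*[$. If $T_*<\infty$, then $u$ is unbounded on $[0,T_*[\,\times\mathbb R^n$. If $\ell>0$, then $T_*=\infty$.*

A solution in dimension 1 or 2 is also a solution in dimension 3, so for the a priori estimates we take $n=3$. Replacing $x$, $u$, $w$ by $x/\sqrt\mu$, $\delta u$, $\kappa w/\mu$ brings (1.3) to the form

$$
\partial_t u+\nabla\cdot(u\nabla w)=b\,u,\qquad \partial_t w-\Delta w=(a-u)\,w,\tag{2.1}
$$

where $a\geq0$ is a constant and $b=b(t,x)$ is smooth and bounded. We use throughout the notation

$$z=u\,e^{w},\qquad f=u\,w .$$

Along the characteristics $\dot x=\nabla w$, the function $\log u$ varies at the rate $b-\Delta w$, and $w$ varies at the rate $\Delta w+|\nabla w|^2+aw-f$. The Laplacians cancel in the sum:

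$$
(\partial_t+\nabla w\cdot\nabla)\,z=\big(|\nabla w|^2-f+b+aw\big)\,z .\tag{2.2}
$$

For $P=(t,x)$ let $Q_r(P)=\,]t-r^2,t]\times B(x,r)$. We write $Q_r=Q_r(0,0)$ and $B_r=B(0,r)$. The next proposition involves only the prey equation.

**Proposition 2.4.** *Let $(u,w)$ be a smooth solution to (2.1) on $[0,T]$ with $w\le M$ and $a+|b|\le L$, where $L>0$.*

1. ***Flat scale:*** *for all $c_o,\varepsilon>0$ there is $\vartheta=\vartheta(M,c_o,\varepsilon)>0$ with the following property. If $P=(t,x)$, $t>0$ and $w(P)\ge c_o$, then there are $c\in[c_o,M]$ and $R>0$ such that*
$$\vartheta\min\{t,1/L\}\le R^2\le\min\{t/50,\ \varepsilon/L\},\qquad R^{-5}\iint_{Q_{7R}(P)}|w-c|\le\varepsilon .$$

2. ***Gradient bound:*** *if $K>0$, $u\le K$ and $a\le K$, then $|\nabla w|^2\le C\,K\,M^{1/2}\,w^{3/2}$ for $t\ge1/K$, with an absolute constant $C$.*

The core of the paper is the following local statement. It says that prey which are flat in the mean force the predators to be bounded.

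**Proposition 2.5.** *For all $M\ge c_o>0$ there are $\varepsilon,C>0$ with the following property. Let $(u,w)$ be smooth and solve (2.1) on the closure of $Q_7\subset\mathbb R\times\mathbb R^3$, with $u\ge0$, $0<w\le M$ and $a+|b|\le\varepsilon$. If*

$$\iint_{Q_7}|w-c|\le\varepsilon\qquad\text{for some }c\in[c_o,M],$$

*then $u\le C$ on $Q_{1/2}$.*

## 3 Qualitative Remarks

The considerations in this section are heuristic and are not used in the proofs.

By (2.2), a concentration of predators decays at the rate $uw$. This damping disappears where the prey are exhausted. A dense cluster can therefore hide in the hole it has dug in the prey, and diffusion is not there to spread it. This is the main obstacle to the methods used in the parabolic case.

A hole of radius $r\ll1$ in an otherwise flat prey density absorbs prey at the rate $r^{n-2}$. We show that this consumption creates volume, measured by $e^{-w}dx$, at a comparable rate. Empty regions cannot produce such volume, so it is filled with predators, at a density of order $r^{-2}$. Hence the cluster leaks mass at the rate $r^{n-4}$. For $n\le3$ this rate is large, and the released predators would destroy the flatness of the prey. So holes cannot persist, and at some time there is none.

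For $n\ge4$ this leak is no longer large, and we do not know whether solutions can blow up. We also leave open the limit $\ell\to0$ for the normalized velocity of [7], for which the cancellation (2.2) fails.

## 4 Technical Details

We denote by $G(t,x)=(4\pi t)^{-3/2}e^{-|x|^2/4t}$ the heat kernel in $\mathbb R^3$, extended by zero for $t\le0$. From now on, $G*g$ is the convolution in space and time, and $\chi_A$ is the characteristic function of $A$.

### 4.1 Proofs Related to the Cauchy Problem

We use three linear estimates, valid for $t$ in a bounded interval and $k\in\mathbb N$:

$$\|w(t)\|_{k+2}\le C\Big(\|w(0)\|_{k+2}+\sup_{[0,t]}\|\partial_tw-\mu\Delta w\|_k\Big),\tag{4.1}$$

$$\|w(t)\|_k\le\|w(0)\|_k+\int_0^t\|\partial_tw-\mu\Delta w\|_k\,ds,\tag{4.2}$$

$$\|u(t)\|_0\le\|u(0)\|_0+\int_0^t\big(\|\nabla v\|_{L^\infty}\|u\|_0+\|\partial_tu+v\cdot\nabla u\|_0\big)\,ds.\tag{4.3}$$

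The first is the Schauder estimate for sources that are Hölder continuous in space only, see [15, Section 5.1]. The second is Duhamel's formula. The third follows by integrating along characteristics, and we apply it also to the derivatives of $u$. Convolution with $\eta_\ell$ does not increase any of these norms.

**Proof of Proposition 2.3.** Set $u^0=u_o$. Given $u^i$, let $w^i$ solve the linear prey equation with $u^i$ in place of $u$. Then let $u^{i+1}$ solve the linear predator equation with $w^i$ in place of $w$. All these functions are nonnegative.

Let $T\le1$ and assume $\sup_{[0,T]}\|u^i\|_1\le2\|u_o\|_1$. Then (4.2) and (4.1) bound $\|w^i\|_3$ in terms of the datum, and (4.3) gives $\|u^{i+1}(t)\|_1\le e^{Ct}\|u_o\|_1$. In the same way, with suprema over $[0,T]$,

$$\sup\|w^i-w^{i-1}\|_2\le C\sup\|u^i-u^{i-1}\|_0,\qquad \sup\|u^{i+1}-u^i\|_0\le CT\sup\|w^i-w^{i-1}\|_2 .$$

So the iteration converges for a small $T$ depending on $\|u_o\|_1$ and $\|w_o\|_3$. The same estimates give uniqueness.

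For $k\ge1$, once $\|u^i\|_{k-1}$ and $\|w^i\|_{k+1}$ are bounded uniformly in $i$, the estimates are linear in the next norms:

$$\|u^{i+1}(t)\|_k\le C_k+C_k\int_0^t\Big(\|u^{i+1}(s)\|_k+\sup_{[0,s]}\|u^i\|_k\Big)ds .$$

Hence all space derivatives are bounded on $[0,T]$. The equations then bound the time derivatives.

Assume now that $T_*<\infty$ and that $u$ is bounded. Then $w$, $\nabla w$ and $(\gamma-\delta u)w$ are bounded. Let $N(t)=e+\sup_{[0,t]}\|u\|_0$. By (4.1) we have $\|w(t)\|_2\le CN(t)$, and Duhamel's formula gives

$$\|\nabla^2w(t)\|_{L^\infty}\le C+C\int_0^t\min\{s^{-1},N(t)\,s^{-3/4}\}\,ds\le C\log N(t).$$

As in [3], (4.3) now yields $N(t)\le N(0)+C\int_0^tN\log N\,ds$, so $N$ is bounded. The linear estimates above bound all higher norms, and the solution extends beyond $T_*$. This is a contradiction.

Finally, for $\ell>0$ we have $|\nabla\cdot v_\ell(w)|\le\kappa\|\Delta\eta_\ell\|_{L^1}\|w_o\|_{L^\infty}e^{\gamma t}$. Thus $u$ is bounded on bounded time intervals. $\square$

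### 4.2 Proofs Related to $\partial_t w-\Delta w=(a-u)\,w$

**Proof of Proposition 2.4.**

**1.** Fix $\sigma\le\min\{\varepsilon,1/50\}$ and set $R_0^2=\sigma\min\{t,1/L\}$. For $0<s\le49R_0^2$ let $\hat w(s,y)=e^{as}w(t-s,y)$. Then $\hat w\le3M$, $|\hat w(s,y)-w(t-s,y)|\le CM\sigma$ and $\partial_s\hat w+\Delta\hat w=u\hat w\ge0$.

For $i=1,2$ define $\omega_i(s)=\int G(s,x-y)\,\hat w(s,y)^i\,dy$. These functions are bounded, and $\omega_1(0+)\ge c_o$. By the Gaussian Poincaré inequality,

$$\omega_1'\ge0,\qquad \omega_2'\ge2\int G\,|\nabla\hat w|^2dy\ge\frac{\omega_2-\omega_1^2}{s}.$$

Let $R_k=(\sqrt\sigma/7)^kR_0$. The intervals $]\sigma R_k^2,49R_k^2[$ are disjoint. Among the first $N$ of them there is one, say with $R_k=R$, on which $\omega_1+\omega_2$ increases by at most $C/N$. With $c=\omega_1(\sigma R^2)\ge c_o$ we get

$$\int_{\sigma R^2}^{49R^2}\!\!\int G(s,x-y)\,|\hat w-c|^2\,dy\,\frac{ds}{s}\le\frac{C_\sigma}{N}.$$

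For these $s$ and for $|x-y|<7R$ we have $G/s\ge R^{-5}/C_\sigma$. Therefore

$$R^{-5}\iint_{Q_{7R}(P)}|w-c|\le CM\sigma+C_\sigma N^{-1/2}.$$

Choose $\sigma$ small and then $N$ large. Replacing $c$ by $\min\{c,M\}$ does not increase the integral.

**2.** We have $(\partial_t-\Delta+K)w=F$, where $F=(K+a-u)w$ satisfies $0\le F\le2Kw$. Hence $e^{s\Delta}w(t-s)\le e^{Ks}w(t)$, and

$$w(t)=e^{-1}e^{\Delta/K}w(t-1/K)+\int_0^{1/K}e^{-Ks}e^{s\Delta}F(t-s)\,ds .$$

For $g\ge0$, Hölder's inequality gives $|\nabla e^{s\Delta}g|\le Cs^{-1/2}\big(e^{s\Delta}g^{4/3}\big)^{3/4}$. Applying this to both terms, and using $w^{4/3}\le M^{1/3}w$, we obtain $|\nabla w|\le CK^{1/2}M^{1/4}w^{3/4}$. $\square$

### 4.3 Proof of Proposition 2.5

In this subsection $(u,w)$ satisfies the hypotheses of Proposition 2.5, and we may assume $\varepsilon\le1$ and $c_o\le1\le M$. We use two large integers, $\Lambda\ge2^{10}$ and $j_o\geq1$. The parameters are chosen in the order $\Lambda$, $j_o$, $\varepsilon$, with the following conventions.

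- $C$ depends only on $M$ and $c_o$, and in particular not on $\Lambda$.
- $o(1)$ is a quantity bounded in absolute value by a function of $M,c_o,\Lambda,j_o,\varepsilon$ that vanishes when first $\varepsilon\to0$ and then $j_o\to\infty$.

Only finitely many such quantities occur, and we assume them as small as needed.

By (2.1), $\partial_te^{-w}+\nabla\cdot(e^{-w}\nabla w)=e^{-w}(f-|\nabla w|^2-aw)$. Hence, for every $K>0$, the Lipschitz function

$$N_K=(u-Ke^{-w})^+=e^{-w}(z-K)^+$$

satisfies almost everywhere

$$
\partial_tN_K+\nabla\cdot(N_K\nabla w)=\Big(-Ke^{-w}\big(f-|\nabla w|^2\big)+bu+aKwe^{-w}\Big)\chi_{\{z>K\}} .\tag{4.4}
$$

We also need two standard estimates. The first follows by splitting the time integral, and the second is the interior gradient estimate for the heat equation:

$$\|G*g\|_{L^\infty}\le C\,\|g\|_{L^\infty}^{3/5}\,\|g\|_{L^1}^{2/5},\tag{4.5}$$

$$|\nabla\varphi(P)|\le\frac Cr\sup_{Q_r(P)}|\varphi-c|+Cr\sup_{Q_r(P)}|\partial_t\varphi-\Delta\varphi| .\tag{4.6}$$

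For $\varphi\in C_c^\infty(\mathring Q_7)$, the prey equation gives $\iint f\varphi=\iint(w-c)(\partial_t\varphi+\Delta\varphi)+a\iint w\varphi$. Therefore

$$\int_{-4}^{-\sigma}\!\!\int_{B_6}f\le C\,\varepsilon/\sigma\qquad\text{for }0<\sigma\le1/4 .\tag{4.7}$$

#### Chains of cylinders

Let $\Omega=\,]-4,\tau]\times B_\rho$ be either $]-4,-1/4]\times B_6$ or $]-4,0]\times B_3$, and assume $\iint_\Omega f\le C\varepsilon^{1/3}$. Set $r_j=\Lambda^{-j/2}$.

A *chain* in $\Omega$ is a family of cylinders $D_j=I_j\times B_{\rho_j}$, for $j_o\le j\le J$, such that

$$
D_{j_o}\subseteq\,]-3,\tau]\times B_{\rho-1},\qquad D_{j+1}\subseteq D_j^*,\qquad X_j:=\iint_{S_j}f\le2\Lambda^{-8j/5}.\tag{4.8}
$$

Here

$$D_j^*=\{P: Q_{r_j/2}(P)\subseteq D_j\},\qquad S_j=D_j\cap\{z>\Lambda^j\}.$$

Given a chain, we isolate the effect of the densest predators by setting

$$V=G*(f\chi_{S_J}),\qquad W=w+V .$$

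**Lemma 4.1.** *For every chain and every $K>0$,*

$$|W-c|=o(1),\qquad|\nabla W|^2=o(1)\,\Lambda^J,\qquad\min\{z/K,1\}\le C\,(f/K+V^2)\qquad\text{on }D_J^*,\tag{4.9}$$

$$\iint_{D_J^*}V^2=o(1)\,\Lambda^{-J}X_J,\qquad|S_J\cap D_J^*|\le C\,\Lambda^{-J}X_J .\tag{4.10}$$

*In particular, $0\le V\le M+1$ on $D_J^*$.*

**Proof.** The function $H=w+G*\big((f-aw)\chi_\Omega\big)$ solves the heat equation in $\Omega$, and $\iint_\Omega|H-c|\le C\varepsilon^{1/3}$. Hence $|H-c|\le C\varepsilon^{1/3}$ on $D_{j_o}$. Moreover,

$$W=H+G*(aw\chi_\Omega)-G*(f\chi_{\Omega\setminus S_J}),$$

and the middle term is at most $C\varepsilon$.

Let $P$ be such that $Q_{r_J/4}(P)\subseteq D_J$. Then $Q_{r_j/4}(P)\subseteq D_j$ for all $j\le J$, so that $G(P-P')\le C\Lambda^{3j/2}$ for $P'\notin D_j$.

Split $\Omega\setminus S_J$ into $\Omega\setminus S_{j_o}$ and the sets $S_j\setminus S_{j+1}$. A point of $S_j\setminus S_{j+1}$ either lies outside $D_{j+1}$ or satisfies $f\le M\Lambda^{j+1}$. The same alternative holds for $\Omega\setminus S_{j_o}$, with $j_o$ in place of $j+1$. By (4.5),

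$$
\begin{aligned}
G*(f\chi_{\Omega\setminus S_J})(P)\le{}& C\big(\Lambda^{3j_o/2}\varepsilon^{1/3}+\Lambda^{3j_o/5}\varepsilon^{2/15}\big)\\
&+C\sum_{j=j_o}^{J-1}\Big(\Lambda^{3(j+1)/2}X_j+\Lambda^{3(j+1)/5}X_j^{2/5}\Big).
\end{aligned}
$$

By (4.8), the terms of the sum are at most $C\Lambda^{3/2}\Lambda^{-j/25}$. Thus $|W(P)-c|=o(1)$.

In $D_J$ we have $|\partial_tW-\Delta W|=|aw-f\chi_{\{z\le\Lambda^J\}}|\le C\Lambda^J$. The bound on $\nabla W$ follows from (4.6) with $r=\sigma r_J$ and a suitable $\sigma=o(1)$.

At each point of $D_J^*$, either $w\ge c_o/2$, so that $z\le Cf$, or $V=W-w\ge c_o/4$. This proves the last bound in (4.9).

Let $V'=V\chi_{D_J^*}$. Then $V'\le M+1$ and $\|V'(t)\|_{L^1}\le X_J$ for all $t$. By Fubini's theorem,

$$
\iint V'\,V\le X_J\,\sup_{t,x}\int_0^\infty e^{s\Delta}V'(t+s)(x)\,ds\le CX_J\int_0^\infty\min\{1,s^{-3/2}X_J\}\,ds\le CX_J^{5/3}.
$$

Since $X_J^{2/3}\le2\Lambda^{-J}\Lambda^{-J/15}$, the first estimate in (4.10) follows. The second follows from it and from (4.9) with $K=\Lambda^J$. $\square$

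The next lemma is the key step. The two terms $f$ and $|\nabla w|^2$ in (4.4) can be of the same size. Nevertheless, with the weight $e^{-w}$, the first one wins on average, however large $M$ is.

**Lemma 4.2.** *Fix a chain and let $S'=S_J\cap\{z>\Lambda^{J+1}\}$. Let $\zeta$ be smooth on $[s,t]\times\mathbb R^3$ and supported in $D_J^*$, with $0\le\zeta\le1$ and $|\partial_t\zeta|+|\Delta\zeta|\le C\Lambda^J$. Assume that $|w(s,\cdot)-c|=o(1)$ on the support of $\zeta(s,\cdot)$, which may be empty. Then, integrating over $[s,t]\times\mathbb R^3$,*

$$\iint\zeta\,\chi_{S_J}|\nabla w|^2\le C\,X_J,\tag{4.11}$$

$$\iint\zeta\,\chi_{S'}\,e^{-w}\big(f-|\nabla w|^2\big)\ge e^{-c}\iint\zeta\,\chi_{S'}\,f-o(1)\,X_J .\tag{4.12}$$

**Proof.** Write $S=S_J$ and $X=X_J$. The function $\Psi=e^V-1-V$ solves

$$\partial_t\Psi-\Delta\Psi=(e^V-1)f\chi_S-e^V|\nabla V|^2,$$

and $0\le\Psi\le CV^2$ on $D_J^*$. Test this equation with $\zeta$. The term $\iint\Psi\,(\partial_t\zeta+\Delta\zeta)$ is $o(1)X$ by (4.10). The boundary term at time $t$ has a favourable sign. The one at time $s$ is $o(1)X$, because $V=W-w=o(1)$ on the support of $\zeta(s,\cdot)$ and $\|V(s)\|_{L^1}\le X$. Hence

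$$
\iint\zeta\,e^V|\nabla V|^2\le\iint\zeta\,(e^V-1)f\chi_S+o(1)X\le CX .\tag{4.13}
$$

By Lemma 4.1, $\iint\zeta\chi_S|\nabla W|^2=o(1)X$. Since $\nabla w=\nabla W-\nabla V$, this proves (4.11).

Next, $e^{-w}=e^{-W}e^V=(e^{-c}+o(1))\,e^V$ on $D_J^*$. We also have $|\nabla w|^2\le(1+\sigma)|\nabla V|^2+(1+1/\sigma)|\nabla W|^2$, which we use with a suitable $\sigma=o(1)$. Together with (4.13), this gives

$$
\begin{aligned}
\iint\zeta\chi_{S'}e^{-w}\big(f-|\nabla w|^2\big)&\ge e^{-c}\iint\zeta\,\big(e^Vf\chi_{S'}-e^V|\nabla V|^2\big)-o(1)X\\
&\ge e^{-c}\iint\zeta f\chi_{S'}-e^{-c}\iint\zeta\,(e^V-1)f\chi_{S\setminus S'}-o(1)X .
\end{aligned}
$$

On $S\setminus S'$ we have $f\le M\Lambda^{J+1}$. By (4.10), the last integral is at most

$$C\Lambda^{J+1}\,|S\cap D_J^*|^{1/2}\,\|V\|_{L^2(D_J^*)}=o(1)X .\qquad\square$$

#### A time without holes

**Lemma 4.3.** *For a suitable $\Lambda=\Lambda(M,c_o)$, there is a time $t_1\in[-2,-1[$ such that:*

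1. *$|w(t_1,\cdot)-c|=o(1)$ on $B_4$;*
2. *$\int_{B_4}\big(u^{17/10}+|\nabla w|^2\big)(t_1,x)\,dx\le C$;*
3. *$\int_{t_1-\Lambda^{-j}}^{t_1}\int_{B_4}f\chi_{\{z>\Lambda^j\}}\le\Lambda^{-8j/5}$ for all $j\ge j_o$.*

**Proof.** Let $\rho_j=4+2^{-j}$ and

$$F_j(t)=\int_{B_{\rho_j}}f\chi_{\{z>\Lambda^j\}}\,dx .$$

Partition $[-2,-1[$ into half open intervals of length $\Lambda^{-j}$, which we call intervals of generation $j$. Denote by $\hat I$ the open interval concentric with $I$ and three times as long.

Call $I$ *admissible* if its generation is $j_o$ or if its parent is good. Call an interval $I$ of generation $j$ *good* if it is admissible and $\int_{\hat I}F_j\le\Lambda^{-8j/5}$. By (4.7), a good interval and its ancestors define a chain $D_i=\hat I_i\times B_{\rho_i}$ in $]-4,-1/4]\times B_6$.

**Claim:** if $I$ is good, of generation $j$, and $I^+$ is its neighbourhood of radius $\Lambda^{-j}/4$, then

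$$\int_{I^+}F_{j+1}\le\Big(\frac{C_*}{\Lambda}+o(1)\Big)\int_{\hat I}F_j,\qquad C_*=C_*(M,c_o).\tag{4.14}$$

**Proof of the Claim.** Use the chain ending with $I$, so that $J=j$ and $X_j=\int_{\hat I}F_j$. Choose $\psi\in C_c^\infty(D_j^*;[0,1])$ equal to 1 on $I^+\times B_{\rho_{j+1}}$, with

$$|\partial_t\psi|\le C\Lambda^j,\qquad|\nabla\psi|\le C2^j,\qquad|\nabla^2\psi|\le C4^j .$$

Set $\zeta=\psi^2$, $K=\Lambda^{j+1}$ and $m=(N_{\Lambda^j}-N_K)/K$. Then

$$0\le m\le\min\{z/K,1\}\,\chi_{\{z>\Lambda^j\}} .$$

So $m$ measures the volume occupied by the dense predators, and not their mass. By (4.4),

$$\partial_tm+\nabla\cdot(m\nabla w)=e^{-w}\big(f-|\nabla w|^2\big)\Big(\chi_{\{z>K\}}-\frac1\Lambda\chi_{\{z>\Lambda^j\}}\Big)+\mathcal R,\qquad|\mathcal R|\le2\chi_{\{z>\Lambda^j\}} .$$

Test with $\zeta$ and discard the term $\Lambda^{-1}e^{-w}|\nabla w|^2\chi_{\{z>\Lambda^j\}}$, which has a favourable sign. We get

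$$\iint\zeta\chi_{\{z>K\}}e^{-w}\big(f-|\nabla w|^2\big)\le\frac{X_j}\Lambda+C\Lambda^j\iint_{D_j^*}m+\iint m\,|\nabla w|\,|\nabla\zeta|+2\,|S_j\cap D_j^*| .$$

By (4.9) and (4.10), the second term on the right is at most $(C/\Lambda+o(1))X_j$, and the last is $o(1)X_j$. By (4.11) and (4.10), the third is at most

$$C2^j\Big(\iint\zeta\chi_{S_j}|\nabla w|^2\Big)^{1/2}|S_j\cap D_j^*|^{1/2}\le C2^j\Lambda^{-j/2}X_j=o(1)X_j .$$

Bounding the left hand side from below by (4.12) proves the Claim.

We now fix $\Lambda\ge2^{10}$ with $\Lambda^{1/5}\ge6C_*$. Let $Y_j$ be the sum of $\int_{\hat I}F_j$ over the admissible intervals of generation $j$. If $I$ is good, the tripled children of $I$ lie in $I^+$ and overlap at most three times. Hence (4.14) gives $Y_{j+1}\le\Lambda^{-4/5}Y_j$. By (4.7), $Y_{j_o}\le C\varepsilon$, so that

$$Y_j\le C\,\varepsilon\,\Lambda^{-4(j-j_o)/5}.$$

At generation $j$, at most $\Lambda^{8j/5}Y_j$ admissible intervals fail to be good. Their total length is at most $\Lambda^{3j/5}Y_j$, and the sum of these lengths over $j$ is $o(1)$. Thus the set $\mathcal T$ of the times that lie in a good interval of every generation has measure $1-o(1)$.

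Let $t\in\mathcal T$. Then point 3 holds at $t$ by construction. Since $z$ is bounded on $Q_7$, the set $S_J$ is empty for large $J$, and then $W=w$. So point 1 holds at $t$ by Lemma 4.1. Moreover,

$$\int_{\mathcal T}\!\int_{B_4}f\,z^{7/10}\le C\Lambda^{j_o}\varepsilon+\sum_{j\ge j_o}\Lambda^{7(j+1)/10}\,Y_j=o(1),$$

and $u^{17/10}\le Cfz^{7/10}$ on $\mathcal T\times B_4$ by point 1.

Finally, testing $(\partial_t-\Delta)w^2+2|\nabla w|^2\le2aw^2$ with a cutoff gives $\int_{-2}^{-1}\int_{B_4}|\nabla w|^2\le C$. By Chebyshev's inequality, some $t_1\in\mathcal T$ also satisfies point 2. $\square$

#### Propagation to the final time

**Lemma 4.4.** *With $t_1$ as in Lemma 4.3,*

$$\int_{t_1}^0\!\int_{B_3}\Big(\frac{u\,|\nabla w|^2}{w}+u^2w\Big)\le C .$$

**Proof.** Let $h=\log w$ and $q=|\nabla w|^2/w=w|\nabla h|^2$. Direct computations give

$$
\begin{aligned}
\partial_tq-\Delta q&=-2w|\nabla^2h|^2-2\nabla u\cdot\nabla w+(a-u)\,q,\\
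\partial_t(u\log u)+\nabla\cdot(u\log u\,\nabla w)&=-u\Delta w+bu\,(1+\log u),\\
\partial_t(u\log z)+\nabla\cdot(u\log z\,\nabla w)&=uwq-u^2w+u\,(b+aw+b\log z).
\end{aligned}
$$

The last two identities hold in the sense of distributions. To see this, replace $\log u$ by $\log(u+\sigma)$ and let $\sigma\to0$.

Set $\lambda=1/(4M)$, $\Phi=u\log u+\lambda u\log z$ and $E=q/2+\Phi+1$. Then $E\ge0$ and $q+u+u|\log u|\le C(E+1)$. Since $\nabla u\cdot\nabla w+u\Delta w=\nabla\cdot(u\nabla w)$ and $\lambda w\le1/4$, we obtain

$$\partial_tE+\nabla\cdot\big((\Phi+u)\nabla w\big)-\tfrac12\Delta q+w|\nabla^2h|^2+\tfrac14uq+\lambda u^2w\le C(E+1).$$

Multiply by $\zeta=\psi^8$, where $\psi\in C_c^\infty(B_4;[0,1])$ equals 1 on $B_3$, and integrate in $x$. We have to absorb two cutoff terms. For the first, Young's inequality gives

$$|\Phi+u|\,|\nabla w|\,|\nabla\zeta|\le\tfrac18\zeta uq+Cw\,(1+u^{3/2})\,\psi^6\le\tfrac18\zeta uq+\tfrac\lambda2\zeta u^2w+C .$$

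For the second, an integration by parts gives

$$\int\zeta w|\nabla h|^4=-\int w\,\nabla\cdot\big(\zeta|\nabla h|^2\nabla h\big)\le C\int\zeta w|\nabla^2h||\nabla h|^2+C\int\psi^7w|\nabla h|^3 .$$

Hence $\int\zeta w|\nabla h|^4\le C\int\zeta w|\nabla^2h|^2+C$, and therefore

$$\int q\,|\Delta\zeta|\le C\int\psi^6w|\nabla h|^2\le\int\zeta w|\nabla^2h|^2+C .$$

Altogether,

$$\frac{d}{dt}\int\zeta E+\int\zeta\Big(\tfrac18uq+\tfrac\lambda2u^2w\Big)\le C\int\zeta E+C .$$

By Lemma 4.3, $\int\zeta E(t_1)\le C$. Gronwall's Lemma completes the proof. $\square$

**Lemma 4.5.** *We have $|w-c|=o(1)$ on $[t_1,0]\times B_1$.*

**Proof.** Let $\Omega=\,]-4,0]\times B_3$. By Lemma 4.4 and the Cauchy–Schwarz inequality, $\int_{-\sigma}^0\int_{B_3}f\le C\sigma^{1/2}$. Together with (4.7), for $\sigma=\varepsilon^{2/3}$, this gives $\iint_\Omega f\le C\varepsilon^{1/3}$.

Now set

$$\rho_j=1+2^{-j},\qquad D_j=\,]t_1-\Lambda^{-j},0]\times B_{\rho_j}.$$

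We prove by induction that these cylinders form chains of any length. The inclusions in (4.8) are clear, and the bound on $X_{j_o}$ holds for small $\varepsilon$.

Assume that $D_{j_o},\dots,D_j$ is a chain, and let $K=\Lambda^{j+1}$. Let $\zeta=\zeta(x)$ be a cutoff equal to 1 on $B_{\rho_{j+1}}$ and supported in $B_{\rho_j-2^{-j-2}}$, with $|\nabla\zeta|\le C2^j$ and $|\Delta\zeta|\le C4^j$. By point 1 in Lemma 4.3, Lemma 4.2 applies on $[t_1,t]$ for every $t\le0$.

Test (4.4) with $\zeta$, and use $u\le N_K+K$. We get

$$
\begin{aligned}
\int\zeta N_K(t)+Ke^{-M}\int_{t_1}^t\!\int\zeta f\chi_{\{z>K\}}\le{}&\int\zeta N_K(t_1)+\int_{t_1}^t\!\int N_K|\nabla w||\nabla\zeta|\\
&+o(1)KX_j+2K\,|S_j\cap D_j^*|+\int_{t_1}^t\!\int\zeta N_K .
\end{aligned}
$$

Since $N_K\le u\chi_{\{u>Ke^{-M}\}}$, point 2 in Lemma 4.3 bounds the first term on the right by $CK^{-7/10}$. By Lemma 4.4, the second is at most

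$$C2^j\Big(\iint_{S_j}uw\Big)^{1/2}\Big(\int_{t_1}^0\!\int_{B_3}\frac{u|\nabla w|^2}{w}\Big)^{1/2}\le C2^jX_j^{1/2}.$$

By (4.10), the fourth is at most $C\Lambda X_j=o(1)KX_j$. Apply Gronwall's Lemma and divide by $K$:

$$\int_{t_1}^0\!\int_{B_{\rho_{j+1}}}f\chi_{\{z>K\}}\le CK^{-17/10}+C2^jK^{-1}X_j^{1/2}+o(1)X_j .$$

We have $X_j\le2\Lambda^{8/5}K^{-8/5}$ and $2^j\le K^{1/10}$. So the right hand side is at most

$$\big(C\Lambda^{4/5}K^{-1/10}+o(1)\big)K^{-8/5}\le K^{-8/5}.$$

By point 3 in Lemma 4.3, the times before $t_1$ contribute at most $K^{-8/5}$ to $X_{j+1}$. Hence $X_{j+1}\le2\Lambda^{-8(j+1)/5}$, which completes the induction.

For large $J$ the set $S_J$ is empty, so $W=w$. The conclusion follows from Lemma 4.1. $\square$

**Proof of Proposition 2.5.** Let $\vartheta\in\,]0,1[$ be a small number depending only on $M$ and $c_o$. By Lemma 4.5 we can choose $j_o$, and then $\varepsilon$, so that $|w-c|\le\vartheta$ on the closure of $Q_1$.

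Let $\varphi=(1+t)(1-|x|^2)^2$. We may assume that the maximum of $\varphi z$ on the closure of $Q_1$ is positive. Let it be attained at $P=(t,x)$, and set

$$K=z(P),\qquad d=\min\{\sqrt{1+t},\,1-|x|\}.$$

Since $\varphi(P)\le4d^2$, it is enough to prove that $Kd^2\le C$. So assume $Kd^2\ge4$.

On $Q_{d/2}(P)$ we have $\varphi\ge\varphi(P)/C$, hence $z\le CK$. Then (4.6) with $r=\sqrt{\vartheta/K}\le d/2$ gives $|\nabla w(P)|^2\le C\vartheta K$. Moreover $f(P)\ge K/C$, because $w\ge c_o/2$.

At $P$, the derivative of $\log(\varphi z)$ along the characteristic is nonnegative. By (2.2),

$$0\le C\vartheta K-\frac KC+C+\frac{1}{d^2}+\frac{C\sqrt K}{d}.$$

For small $\vartheta$ this yields $Kd^2\le C$. $\square$

### 4.4 Proof of Theorem 2.2

Let $(u,w)$ be the maximal solution to (1.3) given by Proposition 2.3. We first prove points 3 and 2 for $T<T_*$.

The case $w_o\equiv0$ is trivial. Otherwise the maximum principle gives $0<w\le M$ for $t\in\,]0,T]$. We pass to the form (2.1), with $n=3$, and keep the letter $M$ for the rescaled bound on $w$. Then $a=\gamma$ and $b=\alpha'w-\beta$, where $\alpha'=\alpha\mu/\kappa$. Set $L=1+\gamma+\beta+\alpha'M$.

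**Point 3.** Let $w(P)\ge c_o$ at $P=(t,x)$. Take $\varepsilon$ from Proposition 2.5, and then $R$ and $c$ from Proposition 2.4. The pair

$$\big(R^2u(t+R^2s,\,x+Ry),\ \ w(t+R^2s,\,x+Ry)\big)$$

solves (2.1) with coefficients $R^2a$ and $R^2b$. It satisfies all the hypotheses of Proposition 2.5. Hence $u(P)\le CR^{-2}\le C(L+1/t)$.

**Point 2.** Let $K=\sup_{[0,T]\times\mathbb R^3}z$, which is finite. Let $A\ge4e^M$ be a constant, chosen below in terms of $M$ and of the parameters. We may assume

$$K\ge A\,\big(1+\alpha'+\gamma+\|\nabla w_o\|^2_{L^\infty}\big),$$

since otherwise there is nothing to prove.

By point 2 in Proposition 2.4, there is $c_o=c_o(M)>0$ such that $|\nabla w|^2\le Ke^{-M}w/4$ wherever $w<c_o$ and $t\ge1/K$.

Consider a point with $t\ge A/K$ and $z\ge K/2$. If $w\ge c_o$ there, point 3 gives $z\le CK/A$, which is impossible once $A$ is large. So $w<c_o$. Since $u\ge Ke^{-M}/2$, we get

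$$|\nabla w|^2\le f/2,\qquad b+aw\le(\alpha'+\gamma)\,w\le f/2 .$$

By (2.2), $z$ does not increase along characteristics as long as $t\ge A/K$ and $z\ge K/2$.

For $t\le A/K$, Duhamel's formula gives $|\nabla w|\le\|\nabla w_o\|_{L^\infty}+CKM\sqrt t\le C\sqrt K$, where $C$ now depends also on $A$. By (2.2), $z\le C\|u_o\|_{L^\infty}$ for these times. Therefore

$$K\le\max\{K/2,\ C\|u_o\|_{L^\infty}\},$$

that is, $K\le C\|u_o\|_{L^\infty}$.

**Point 1.** If $T_*<\infty$, the bound in point 2 holds on $[0,T_*[$ with $M=e^{\gamma T_*}\|w_o\|_{L^\infty}$. This contradicts Proposition 2.3. Hence $T_*=\infty$, and points 2 and 3 hold for every $T$.

**Point 4.** We return to the original variables. Proposition 2.3 gives the global solution $(u_\ell,w_\ell)$. Set

$$U=u_\ell-u,\qquad Z=w_\ell-w,\qquad \mathcal E(t)=\sup_{[0,t]}\|U\|_0 .$$

Below, the constants depend on $T$, on $\eta$ and on the smooth solution $(u,w)$, but not on $\ell$. We argue as long as $t\le T$ and $\mathcal E(t)\le1$. Since

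$$\partial_tZ-\mu\Delta Z=(\gamma-\delta u_\ell)Z-\delta Uw,\qquad Z(0)=0,$$

the estimates (4.2) and (4.1) give $\|Z(t)\|_2\le C\mathcal E(t)$.

Because $\eta$ is even, $\|w*\eta_\ell-w\|_2\le C\ell^2\|w\|_4$. So the difference $\tilde v=v_\ell(w_\ell)-v_0(w)$ satisfies $\|\tilde v(t)\|_1\le C(\mathcal E(t)+\ell^2)$. Moreover,

$$\partial_tU+v_\ell(w_\ell)\cdot\nabla U=\big(\alpha w_\ell-\beta-\nabla\cdot v_\ell(w_\ell)\big)U+\alpha Zu-\nabla\cdot(u\,\tilde v).$$

By (4.3), $\mathcal E(t)\le C\int_0^t(\mathcal E(s)+\ell^2)\,ds$, hence $\mathcal E(t)\le C\ell^2$. For small $\ell$ this keeps $\mathcal E$ below 1 on all of $[0,T]$, and the stated estimate follows. $\square$
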